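# The spheroidal harmonics system and the law of cosines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dawson, Dullin and Nguyen proved that the integrable system underlying the prolate spheroidal harmonics is generalised semitoric, with a doubly pinched focus-focus fibre, and deduced that it has monodromy. We give a short elementary proof. Written as one complex function, the momentum map is globally a product $u\bar v$ of two tangent vectors to the sphere. The singular fibre is $\{u=0\}\cup\{v=0\}$. By the law of cosines, every other fibre modulo rotations is a round circle or a point. The monodromy then follows from one winding number.

## 1. Introduction

Fix $a,E>0$ and put $\gamma=a\sqrt{2E}$. The phase space is

$$M=\{(P,L)\in\mathbb R^3\times\mathbb R^3:\ |P|^2=2E,\ P\cdot L=0\},$$

with brackets

$$\{P_i,P_j\}=0,\qquad \{L_i,P_j\}=\epsilon_{ijk}P_k,\qquad \{L_i,L_j\}=\epsilon_{ijk}L_k. \tag{1}$$

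The *spheroidal harmonics system* is $F=(J,G):M\to\mathbb R^2$, where

$$J=L_3,\qquad G=|L|^2-a^2(P_1^2+P_2^2).$$

Values of $F$ are written $(m,g)$, and $e_3=(0,0,1)$. The following is the main theorem of Dawson, Dullin and Nguyen [2, §6].

**Theorem 1.** *The system $F$ is generalised semitoric, with circle action generated by $J$. Its image is $\{g\ge m^2-\gamma^2\}$, and its fibres are as follows.*

**(a)** *The fibre over $(0,0)$ is a doubly pinched torus. Its only critical points are $P=\pm\sqrt{2E}\,e_3$, $L=0$. They are isolated, of corank 2, and non-degenerate of focus-focus type.*

**(b)** *For each $m\in\mathbb R$, the fibre over $(m,m^2-\gamma^2)$ is the single circle orbit*

$$P=\sqrt{2E}\,(\cos\phi,\sin\phi,0),\qquad L=me_3 .$$

*Its points are critical of corank 1, and non-degenerate of elliptic-transversal type.*

**(c)** *Every other value in the image is regular, and its fibre is a single torus $\mathbb T^2$.*

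We also prove its main consequence directly.

**Theorem 2.** *The monodromy of the torus bundle around $(0,0)$ is $\begin{pmatrix}1&0\\2&1\end{pmatrix}$ in a suitable homology basis.*

### Definitions

We use the standard notions of non-degeneracy [1, Ch. 1].

- A corank 2 point is *non-degenerate focus-focus* if, in some linear symplectic coordinates on the tangent space, the Hessians of $J$ and $G$ span the same plane as $\xi_1\eta_2-\xi_2\eta_1$ and $\xi_1\eta_1+\xi_2\eta_2$.
- A corank 1 point with $dJ\ne0$ is *non-degenerate elliptic-transversal* if the Hessian of $G|_{\{J=m\}}$ is definite transversally to the circle orbit.

A *doubly pinched torus* is a torus with two disjoint parallel essential circles each collapsed to a point. Equivalently, it is two spheres glued at two points.

An integrable system $(J,G)$ is *generalised semitoric* [8] if:

1. $J$ generates an effective circle action;
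2. all singularities are non-degenerate without hyperbolic blocks;
3. $F$ is proper;
4. $J$ has connected fibres and a discrete bifurcation set, and its critical set has finitely many components over a neighbourhood of each value.

### Previous proofs

The proof in [2] uses singular reduction and takes six lemmas. It finds the polynomial invariants of the circle action with their syzygy and brackets, and locates the singularities of the reduced spaces. It then intersects those spaces with energy surfaces, reconstructs the fibres, and computes eigenvalues of $6\times6$ linearisations. Classical monodromy is deduced from the theorem of Matveev [7] and Zung [11], and quantum monodromy from that of Vũ Ngọc [10].

The same system is a spherical pendulum with quadratic potential, and its topology was studied in that form by Efstathiou [3]. Peng and Tang [9] obtain the image from the Cauchy–Schwarz inequality, state the fibre types, and compute the actions and monodromy with elliptic integrals. Once the regular fibres are known, monodromy can also be computed with rotation forms [4], or with Morse theory and Chern numbers [6].

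### What is new

The theorems are known, and the contribution is the proof. It rests on the factorisation (2) and on Lemma 3, an explicit global model for the complement of the pinched fibre. I have not found this model in the literature.

The model gives the image, the rank, the connected torus fibres and elliptic non-degeneracy together. It is smooth, so the level $m=0$ and the tori passing over the poles need no separate treatment. We use no invariant theory, singular reduced spaces, eigenvalue computations or integrals. The proofs of Theorems 1 and 2 quote no theorem on integrable systems, not even the Liouville–Arnold theorem. Unlike the methods of [4, 6], ours is specific to this potential.

Three ingredients have precedents. The real part of (2) is the classical expression of the separation constant as the scalar product of the angular momenta about the two foci [5]. The product $u\bar v$ is the familiar *local* model of a focus-focus point; see, for example, [11]. The form $d\arg w$ behind Section 4 is the rotation form used in [4].

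## 2. The factorisation and the global model

Put $x=P/\sqrt{2E}$ and $y=L\times x$, so that $L=x\times y$. This identifies $M$ with

$$T^*S^2=\{(x,y):\ |x|=1,\ x\cdot y=0\}.$$

The identification is symplectic, because (1) are the brackets of position and angular momentum on $T^*S^2$. With $z=x_3$ we have $G=|y|^2-\gamma^2(1-z^2)$.

Substituting $\gamma y$ for $y$ gives the system with $\gamma=1$, with the symplectic form, $J$ and $G$ multiplied by $\gamma$, $\gamma$ and $\gamma^2$. So we assume $\gamma=1$.

Let $n=e_3-zx$ be the projection of $e_3$ to the tangent plane at $x$. Then

$$|n|^2=1-z^2,\qquad G=|y|^2-|n|^2,\qquad J=\det(x,y,e_3)=\det(x,y,n).$$

The function $J$ generates rotation about $e_3$. This effective circle action preserves $G$, so $\{J,G\}=0$.

Identify the tangent plane at $x$ with $\mathbb C$ by any positively oriented orthonormal basis. Then $J$ is the oriented area $\operatorname{Im}(\bar y n)$. Setting

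$$u=y+n,\qquad v=y-n,$$

we get $u\bar v=|y|^2-|n|^2+2i\operatorname{Im}(\bar yn)$. That is, in every such basis,

$$\boxed{\ \Phi:=G+2iJ=u\bar v.\ } \tag{2}$$

We identify $F$ with $\Phi$, and the value $(m,g)$ with $c=g+2im$. Define

$$t=\frac{|u|-|v|}{2},\qquad \rho(c)=1-\frac{|c|-\operatorname{Re}c}{2}.$$

The law of cosines for the triangle with sides $u$, $v$ and $u-v=2n$ says that $z^2+t^2=\rho(\Phi)$. The next lemma shows that this equation is a complete description modulo rotations.

**Lemma 3.** *The map $(\Phi,z,t)$ makes $\{\Phi\ne0\}$, with its circle action, a smooth principal circle bundle over the smooth hypersurface*

$$N=\{(c,z,t)\in(\mathbb C\setminus\{0\})\times\mathbb R^2:\ z^2+t^2=\rho(c)\}.$$

*Proof.* Since $y=u-n$, a point of $M$ with $u\neq0$ is the same as a length $r=|u|>0$ together with a frame

$$R=(u/r,\ x\times u/r,\ x)\in SO(3).$$

The circle fixes $r$ and acts on $R$ by left multiplication, as the stabiliser of $e_3$. Its quotient map is therefore the standard principal circle bundle

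$$SO(3)\to S^2\subset\mathbb C\times\mathbb R,\qquad R\mapsto R^{-1}e_3=(\nu,z).$$

In the tangent basis given by $R$ we have $u=r$, $n=\nu$ and $v=r-2\nu$. By (2),

$$c=r(r-2\bar\nu),\qquad 2t=r-|c|/r .$$

These formulas define a diffeomorphism $(r,\nu)\mapsto(c,t)$ from $\{r>0,\ \nu\in\mathbb C,\ 2\nu\ne r\}$ onto $(\mathbb C\setminus\{0\})\times\mathbb R$, with inverse

$$r=t+\sqrt{t^2+|c|},\qquad 2\nu=r-\bar c/r .$$

Finally,

$$4|\nu|^2=r^2+|c|^2/r^2-2\operatorname{Re}c=4t^2+2|c|-2\operatorname{Re}c .$$

So the equation $|\nu|^2+z^2=1$ of the sphere becomes the equation of $N$. ∎

## 3. Proof of Theorem 1

**The zero fibre.** By (2), the zero fibre is the union of the two spheres $\{y=n\}$ and $\{y=-n\}$. They meet exactly where $n=0$, at the two points $(\pm e_3,0)$. So the fibre is a doubly pinched torus.

At its other points exactly one of $u,v$ vanishes. Varying $y$ alone gives $d\Phi=\bar v\,dy+u\,d\bar y$, which is then onto $\mathbb C$. These points are regular.

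Near either pole use $q=(x_1,x_2)$ and the conjugate momenta $p$. The metric is Euclidean up to $O(|q|^2)$, so

$$J=q_1p_2-q_2p_1,\qquad G=|p|^2-|q|^2+O(|q|^2|p|^2).$$

Both differentials vanish at the origin. In the symplectic coordinates $\xi=(p+q)/\sqrt2$, $\eta=(p-q)/\sqrt2$, the quadratic parts are $\xi_1\eta_2-\xi_2\eta_1$ and $2(\xi_1\eta_1+\xi_2\eta_2)$. Both points are therefore non-degenerate focus-focus points.

**The other fibres.** Let $c\neq0$. By Lemma 3, the fibre over $c$ is a principal circle bundle over $\{z^2+t^2=\rho(c)\}$, and $\Phi$ has the same rank as the projection $N\to\mathbb C$. Moreover

$$\rho(c)=\frac{g+2-|c|}{2}=\frac{2\,(g+1-m^2)}{g+2+|c|}$$

has the sign of $g+1-m^2$. There are three cases.

*If $g<m^2-1$,* the fibre is empty.

*If $g>m^2-1$,* the fibre is a principal circle bundle over a circle, hence a single torus. Since $(z,t)\ne(0,0)$, the equation of $N$ can be solved locally for $z$ or for $t$. So the rank is 2.

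*If $g=m^2-1$,* the fibre is a single orbit, on which $z=t=0$. The orbit displayed in (b) has this value of $F$, so it is the fibre. Near it, $k=1-z^2-t^2$ is positive, and the equation $|c|=g+2k$ of $N$ is equivalent to

$$g=\frac{m^2}{k}-k=m^2-1+(m^2+1)(z^2+t^2)+O\big((z^2+t^2)^2\big).$$

Thus $(m,z,t)$ are local coordinates on $N$. On the orbit we have $dJ\neq0$ and $dG=2m\,dJ$, so the rank is 1. The transverse Hessian at fixed $m$ is positive definite, so the points are non-degenerate elliptic-transversal. For $m\ne0$ the orbit is also a periodic orbit of $G$.

All critical points other than the two focus-focus points have $z=0$, so those two are isolated. This proves (a), (b), (c) and the description of the image.

**The remaining semitoric conditions.** The critical set has measure zero, so $F$ is integrable. Conditions 1 and 2 have been checked. Condition 3 holds because $|y|^2\le G+1$.

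For condition 4, note that $J=y\cdot(e_3\times x)$ is a linear form on each tangent plane, nonzero except at the poles. For $m\ne0$, the level $J^{-1}(m)$ is thus an affine line bundle over the twice punctured sphere. The level $J^{-1}(0)$ deformation retracts to the zero section. So all levels are connected. The critical points of $J$ are the two fixed points of the rotation. Scaling $y$ trivialises $J$ over $m>0$ and over $m<0$, so its bifurcation set is $\{0\}$. ∎

## 4. Proof of Theorem 2

Let $B=\{g>m^2-1\}\setminus\{(0,0)\}$ be the set of regular values in the image. Cover it by

$$B_-=B\setminus\{m=0,\ g>0\},\qquad B_+=B\setminus\{m=0,\ g<0\}.$$

Consider the horizontal parts of position and angular momentum,

$$w=x_1+ix_2,\qquad \ell=L_1+iL_2 .$$

Rotation by $\phi$ multiplies both by $e^{i\phi}$.

If $w=0$, then $m=0$ and $g=|y|^2\ge0$. If $\ell=0$, then $mz=x\cdot L=0$ and $g=m^2+z^2-1$. In that case either $g=m^2-1$, or $m=0$ and $g\le0$. Hence $w$ has no zero over $B_-$, and $\ell$ has no zero over $B_+$.

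Put $\theta=\arg(t+iz)$. An equivariant map to the circle trivialises a principal circle bundle. So, by Lemma 3, the angles $(\arg w,\theta)$ trivialise the torus bundle over $B_-$, and $(\arg\ell,\theta)$ trivialise it over $B_+$.

Let $(\alpha,\beta_-)$ and $(\alpha,\beta_+)$ be the corresponding homology bases. Here $\alpha$ is the rotation orbit. Along $\beta_-$ the angle $\theta$ turns once with $\arg w$ fixed, and along $\beta_+$ it turns once with $\arg\ell$ fixed.

To compare them, set $s=(|u|+|v|)/2>0$, so that

$$y_3=y\cdot n=\tfrac14\big(|u|^2-|v|^2\big)=st.$$

From $x\cdot L=0$ and $L\times x=y$ we get

$$w\bar\ell=-mz+iy_3=i\,(st+imz).$$

Let $m\neq0$. Deforming $(s,m)$ linearly to $(1,\operatorname{sgn}m)$ creates no zero of $st+imz$. Along $\beta_+$, therefore, $w$ has the winding number of $t+i\operatorname{sgn}(m)z$, which is $\operatorname{sgn}m$. Hence

$$\beta_+=\beta_-+\operatorname{sgn}(m)\,\alpha. \tag{3}$$

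Start in $m>0$ with the cycle $\beta_+=\beta_-+\alpha$. Carry it below the origin, within $B_-$, into $m<0$. There (3) gives $\beta_-+\alpha=\beta_++2\alpha$. Return above the origin, within $B_+$. The loop acts by

$$\alpha\mapsto\alpha,\qquad \beta_+\mapsto\beta_++2\alpha,$$

as claimed. ∎

## 5. The quantum consequence

Restore $\gamma$. The prolate spheroidal harmonics with parameter $\gamma/\hbar$ are the joint eigenfunctions on $L^2(S^2)$ of the commuting self-adjoint operators

$$\hat J=-i\hbar\,\partial_\phi,\qquad \hat G=-\hbar^2\Delta_{S^2}-\gamma^2(1-z^2).$$

Their joint principal symbol is $F$. We pass to the spectrum with the same general result as [2]. It plays no part in Theorems 1 and 2.

**Theorem (Vũ Ngọc [10], building on Colin de Verdière and Charbonnel).** *Take two commuting self-adjoint $\hbar$-pseudodifferential operators on a closed surface, with proper joint principal symbol. Let $U$ be a connected open set, relatively compact in the set of regular values, over which the fibres are nonempty and connected. As $\hbar\to0$, the joint spectrum in $U$ is locally, up to $O(\hbar^\infty)$, the preimage of $\hbar\mathbb Z^2$ under a smooth chart $f_\hbar\sim f_0+\hbar f_1+\cdots$. The linear holonomy of these charts, called the quantum monodromy, is dual (inverse transpose) to the monodromy on the first homology of the fibres.*

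Theorem 1 verifies the hypotheses on any relatively compact annulus of regular values around the origin. A matrix in $SL(2,\mathbb Z)$ is conjugate to its inverse transpose, so Theorem 2 gives the following.

**Corollary 4.** *The joint spectrum of $(\hat J,\hat G)$ has quantum monodromy conjugate to $\begin{pmatrix}1&0\\2&1\end{pmatrix}$ around the origin. In particular, no single lattice chart assigns quantum numbers on an annulus around the origin.*

Integrating $y\cdot dx/2\pi$ over the cycles in (3) shows that the corresponding actions satisfy $I_+=I_-+|m|$ for $m\ne0$. This is the classical counterpart of the two competing labels in [2, §4]: the degree $l$ above the origin, and $l-|m|$ below it.

## References

[1] A. V. Bolsinov and A. T. Fomenko, *Integrable Hamiltonian Systems: Geometry, Topology, Classification*, Chapman & Hall/CRC, 2004.

[2] S. R. Dawson, H. R. Dullin and D. M. H. Nguyen, *Monodromy in prolate spheroidal harmonics*, arXiv:2001.11270 (2020).

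[3] K. Efstathiou, *Metamorphoses of Hamiltonian Systems with Symmetries*, Lecture Notes in Mathematics 1864, Springer, 2005.

[4] K. Efstathiou, A. Giacobbe, P. Mardešić and D. Sugny, *Rotation forms and local Hamiltonian monodromy*, J. Math. Phys. 58 (2017), 022902.

[5] H. A. Erikson and E. L. Hill, *A note on the one-electron states of diatomic molecules*, Phys. Rev. 75 (1949), 29–31.

[6] N. Martynchuk, H. W. Broer and K. Efstathiou, *Hamiltonian monodromy and Morse theory*, arXiv:1901.00705 (2019).

[7] V. S. Matveev, *Integrable Hamiltonian systems with two degrees of freedom. The topological structure of saturated neighbourhoods of points of focus-focus and saddle-saddle type*, Sb. Math. 187 (1996), 495–524.

[8] Á. Pelayo, T. S. Ratiu and S. Vũ Ngọc, *The affine invariant of generalized semitoric systems*, arXiv:1307.7516 (2013).

[9] C. Peng and X. Tang, *Action-angle coordinates of spherical pendulums with symmetric quadratic potentials*, arXiv:2509.04207 (2025).

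[10] S. Vũ Ngọc, *Quantum monodromy in integrable systems*, Comm. Math. Phys. 203 (1999), 465–479.

[11] N. T. Zung, *A note on focus-focus singularities*, Differential Geom. Appl. 7 (1997), 123–130.
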